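\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Klein-Gordon Field on a Rotating Charged Hairy Black Hole in (2+1)
Dimensions: Exact Solution, Sharp Stability Bound and Quasinormal Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Klein-Gordon equation of a scalar field of mass $\mu$ on the three
dimensional rotating charged hairy black hole, for all non-extremal values of the
electric charge $Q$, the rotation parameter $a$ and the scalar charge $B$. The
solution is a series which converges on the whole exterior, and its coefficients
give an exact quantization condition. In units of the AdS radius, we prove that
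all black holes with a given ratio $b=B/r_h$ are free of growing modes if and
only if $\mu^2\ge-9(1+b)/(18+8b)$. Hence hair with $b\ge9$ stabilizes every mass
above the Breitenlohner-Freedman bound. When $Q$, $a$ and $B$ are all present, we
find growing modes which the near horizon AdS$_2$ criterion misses. Finally we
obtain the quasinormal frequencies near $\pm m$ at large angular momentum $m$,
with error estimates. For any nonzero charge their damping rate grows like
$\sqrt{\ln m}$.
\end{abstract}

\section{Introduction}

Three dimensional gravity with a non-minimally coupled scalar field has exact
hairy black holes which are charged \cite{XZ} or rotating \cite{ZXZ}. The two
families were combined into one metric in Ref.~\cite{SPF}. Oscillations of such
backgrounds have been considered in connection with the energy loss of a heavy
particle \cite{Naji} and for electromagnetic probes \cite{Zou}.

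The Klein-Gordon equation on the combined metric was studied by Pourhassan
\cite{P}. That work gives Whittaker functions in two limits and fits numerical
curves in the other cases, and it proposes stability as a further application.
Without hair more is known. The spectrum of the neutral BTZ black hole is explicit
\cite{BTZ}. For the static charged BTZ black hole, Fontana \cite{F} computed the
massless spectrum numerically and found no instability. He reports that the
Horowitz-Hubeny series \cite{HH} converges there only up to half of the extremal
value of $Q^2$.

A neutral scalar above the Breitenlohner-Freedman (BF) bound \cite{BF} can still
grow on a nearly extremal black hole, if it violates the BF bound of the AdS$_2$
throat \cite{HHH,DMRS}. Zheng \cite{Z} proved this for Reissner-Nordstr\"om-AdS$_4$,
and gave a separate sufficient condition for stability, with a gap between the
two. At large angular momentum, the modes of higher dimensional
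Schwarzschild-AdS black holes are known to be very long lived \cite{FL}.

Here we treat the full four parameter metric analytically. Theorem~\ref{T1}
replaces the limits and fits of Ref.~\cite{P} by a convergent solution for all
parameters. Theorem~\ref{T2} gives the exact mass range in which all black holes
with a given amount of hair are stable. Theorem~\ref{T3} gives the spectrum near
the light cone. To our knowledge these results are new, and the
$\sqrt{\ln m}$ law is new even for the charged BTZ black hole. The general
methods are standard and are credited where they are used.

In section 2 we collect the properties of the metric, and in section 3 we write
the radial equation. Section 4 contains its solution, section 5 the stability
analysis, and section 6 the limit of large angular momentum. We conclude in
section 7.

\section{Black hole properties}

We set the AdS radius to one. The line element of Refs.~\cite{SPF,P} can be
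written as
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\psi-\Omega\,dt)^2,
\end{equation}
where $B\ge0$ and
\begin{equation}\label{f}
f=r^2-h\Big(M+\frac{Q^2}{2}\ln r\Big)+\frac{Q^2B}{18r}+\frac{9a^2h^2}{r^2},
\qquad \Omega=\frac{3ah}{r^2},\qquad h=1+\frac{2B}{3r}.
\end{equation}
This is an exact solution of the field equations when $aQ=0$. For $aQ\ne0$ it was
proposed for small $a$ and $Q$, and we take it as a given background. An exact
rotating charged family is discussed in section~\ref{boost}.

\subsection{Horizon}

Let $\rho=r^2/h$, so that $\Omega=3a/\rho$ and
$\rho'=18r^2(r+B)/(3r+2B)^2>0$. Differentiation of \eqref{f} gives
\begin{equation}\label{key}
\frac{d}{d\rho}\Big(\frac fh\Big)=1-q-\Omega^2,\qquad
q(r)=\frac{Q^2(9r+4B)}{36r^3}.
\end{equation}
Unless $a=Q=0$, the function $q+\Omega^2$ decreases from $\infty$ to $0$ and equals
one at a single radius $r_e$. For $a=Q=0$ we put $r_e=0$. The black hole is
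non-extremal if $f$ has a zero $r_h>r_e$, which we assume unless we say otherwise.
With a subscript $h$ for values at $r_h$, the temperature is
\begin{equation}
T=\frac{f'(r_h)}{4\pi}=\frac{3r_h(r_h+B)}{2\pi(3r_h+2B)}\,(1-q_h-\Omega_h^2)>0 .
\end{equation}

The squared norm of $\partial_t+c\,\partial_\psi$ is $N_c=r^2(c-\Omega)^2-f$. By
\eqref{key}, $d(N_c/h)/d\rho=c^2-1+q$. Since $q\le q_h<1-\Omega_h^2$ outside the
horizon, we obtain
\begin{equation}\label{signs}
N_{\Omega_h}<0\quad(r>r_h),\qquad N_{\pm1}>0\quad(r\ge r_h).
\end{equation}

\subsection{Three basic black holes}

Rescale $r\to r/r_h$ and $f\to f/r_h^2$, and define
\begin{equation}
b=\frac{B}{r_h},\qquad \delta=\frac{2b}{3+2b},\qquad \epsilon=\frac{4b}{9+4b}.
\end{equation}
Integrating \eqref{key} from the horizon, we find that $f$ is a convex combination,
\begin{equation}\label{convex}
f=(1-q_h-\Omega_h^2)\,f_s+\Omega_h^2\,f_r+q_h\,F_\epsilon ,
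\end{equation}
where
\begin{equation}
f_s=(r-1)\Big(r+1+\frac\delta r\Big),\qquad f_r=\frac{f_s^2}{r^2},\qquad
F_\epsilon=r^2-1+\epsilon\,\frac{r-1}{r}-\Big(2-2\epsilon+\frac{3\epsilon}{r}\Big)\ln r .
\end{equation}
These describe the static uncharged, the extremal uncharged and the extremal
static black hole. At fixed $b$ the parameters $(q_h,\Omega_h^2)$ fill a triangle,
whose edge $q_h+\Omega_h^2=1$ is extremal. On this edge
\begin{equation}\label{fpp}
\frac{f''(1)}{8}=q_h\,\frac{4+5\epsilon}{8}+\Omega_h^2\Big(1+\frac\delta2\Big)^2 .
\end{equation}
The throat has AdS$_2$ radius squared $2/f''(1)$, so its BF bound is
$\mu^2\ge-f''(1)/8$.

\begin{lemma}\label{L1}
The only zero of $f$ in the complex half plane $\re r>r_e$ is the simple zero $r_h$.
\end{lemma}

\begin{proof}
For $a=Q=0$ this is clear from the factorization of $f_s$. Otherwise rescale so that
$r_e=1$. Then $f=f_e-Ch$ with $C>0$, where the extremal function $f_e$ is a convex
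combination of $f_r$, $F_0$ and $F_1$. Let $\re r\ge1$ and $u=1/r$, so that
$|u|^2\le\re u\le1$ and $|\im u|\le\frac12$. We have
\[
\frac{f_r}{(r-1)^2}=(1+u+\delta u^2)^2,\qquad
\frac{F_0}{(r-1)^2}=1+2I,\qquad
\frac{F_1}{(r-1)^2}=1+2u+3uI,
\]
where $I=\int_0^1(1-s)(1+s(r-1))^{-2}ds$. All three have positive real part. For the
first, the real part of $1+u+\delta u^2$ exceeds the modulus of its imaginary part
by at least $\frac12-(\sqrt2-1)|u|^2>0$. For the second, $|I|<\frac12$ except at
$r=1$, where $I=\frac12$. For the third, the real part is at least
$1+2|u|^2-\frac32|u|>0$.

Also $\re h>0$. Hence $\re f<0$ on the line $\re r=1$. Since $f\sim r^2$ at infinity,
the number of zeros in $\re r>1$ is the same for all $C>0$. As $C\to0$ these zeros
approach $r=1$, which is the only zero of $f_e$ in the closed half plane. This
double zero splits into two real zeros, one on each side of $1$. So the number is one.
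\end{proof}

\section{Klein-Gordon equation}

We consider a neutral test field with
\begin{equation}
(\Box-\mu^2)\Psi=0,\qquad \nu=\sqrt{1+\mu^2}>0 ,
\end{equation}
so the mass is strictly above the BF bound of AdS$_3$. The metric \eqref{metric} has
determinant $-r^2$ and inverse
$-f^{-1}(\partial_t+\Omega\partial_\psi)^2+f\partial_r^2+r^{-2}\partial_\psi^2$.
With $\Psi=R(r)e^{im\psi-i\sigma t}$ and $m\in\mathbb Z$ we obtain
\begin{equation}\label{radial}
rf\,(rfR')'+S\,R=0,\qquad S=r^2(\sigma-m\Omega)^2-f\,(m^2+\mu^2r^2).
\end{equation}
The determinant and inverse used in Ref.~\cite{P} are not those of \eqref{metric},
so \eqref{radial} differs from the radial equation solved there.

The horizon is a regular singular point with exponents $\pm\alpha$, where
\begin{equation}
\alpha=-\frac{i(\sigma-m\Omega_h)}{4\pi T}.
\end{equation}
A solution is \emph{ingoing} if it is $(r-r_h)^\alpha$ times a function holomorphic
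at $r_h$.

At large $r$, in the variable $\ln r$, \eqref{radial} is a constant coefficient
equation perturbed by terms $O(r^{-2}\ln r)$. By Levinson's theorem it has solutions
\begin{equation}\label{infty}
R_\pm=r^{-1\pm\nu}(1+o(1)),\qquad rR_\pm'/R_\pm\to-1\pm\nu .
\end{equation}
These relations extend uniformly to $|\arg r|\le3\pi/4$ by integrating along arcs,
which have bounded length in $\ln r$. A \emph{quasinormal mode} is a nonzero ingoing
solution proportional to $R_-$. It is \emph{growing} if $\im\sigma>0$.

\section{Solutions}

Following the idea of Leaver \cite{L}, we look for a variable in which the expansion
at the horizon reaches infinity. Choose any $r_0\in(r_e,r_h)$ and put
\begin{equation}
d=r_h-r_0,\qquad z=\frac{r-r_h}{r+r_h-2r_0},\qquad
r=\frac{r_h+(r_h-2r_0)z}{1-z}.
\end{equation}
This maps $\re r>r_0$ onto the unit disc and the exterior onto $0<z<1$. We have
$rf\partial_r=Pz\partial_z$ with $P=rf(1-z)^2/(2dz)$. Write
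\begin{equation}
P^2=\sum_{j\ge0}p_jz^j,\qquad S=\sum_{j\ge0}S_jz^j .
\end{equation}
These are Taylor coefficients of explicit elementary functions, and
$p_0=(4\pi Tr_h)^2$, $S_0=-\alpha^2p_0$.

\begin{theorem}\label{T1}
Suppose that $2\alpha$ is not a negative integer. For every non-extremal black hole,
the ingoing solution of \eqref{radial} is
\begin{equation}\label{series}
R=z^\alpha\sum_{j\ge0}c_jz^j,
\end{equation}
where $c_0=1$ and
\begin{equation}\label{rec}
c_j=-\frac{1}{p_0\,j(j+2\alpha)}\sum_{i=0}^{j-1}
\Big[p_{j-i}\,(i+\alpha)\Big(\frac{i+j}{2}+\alpha\Big)+S_{j-i}\Big]c_i .
\end{equation}
The series converges for $|z|<1$, and so on the whole exterior. The coefficient of
$R_+$ in this solution is
\begin{equation}\label{quant}
\mathcal A(\sigma)=\Gamma(\nu)\lim_{N\to\infty}(2dN)^{1-\nu}\sum_{j=0}^Nc_j ,
\end{equation}
and $\sigma$ is a quasinormal frequency if and only if $\mathcal A(\sigma)=0$.
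\end{theorem}

\begin{proof}
With $D_z=z\partial_z$, the equation is $P^2D_z^2R+\frac12(D_zP^2)D_zR+SR=0$. Comparing
powers of $z$ gives \eqref{rec}. By Lemma~\ref{L1}, $P$ is holomorphic and has no
zero in the unit disc. So $z=0$ is the only singular point there, and the Frobenius
series converges in the whole disc.

For \eqref{quant} we use the transfer theorem \cite{FO}. Suppose that a function is
holomorphic in $\{|z|<1+c,\ z\ne1,\ |\arg(z-1)|>\pi/3\}$ for some $c>0$, and equals
$K(1-z)^{-\nu}+o(|1-z|^{-\nu})$ there as $z\to1$. Then its $N$th Taylor coefficient
is $KN^{\nu-1}/\Gamma(\nu)+o(N^{\nu-1})$.

We apply this to $(1-z)^{-1}\sum c_jz^j$, whose coefficients are the partial sums of
the $c_j$. It continues to such a domain, because $f$ has no zero on $\re r=r_0$ and
none at large $|r|$ with $|\arg r|\le3\pi/4$. Since $r\sim2d/(1-z)$, equation
\eqref{infty} gives $K=\mathcal A\,(2d)^{\nu-1}$.
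\end{proof}

For $2\alpha\notin\mathbb Z$ a second solution follows from $\alpha\to-\alpha$. For
$2\alpha\in\mathbb Z$, the sign with $\alpha\ge0$ gives one solution and reduction of
order gives the other. For $\mu=0$, \eqref{quant} reduces to the Horowitz-Hubeny
condition $\sum c_j=0$, now in a variable for which it holds at every non-extremal
charge.

\section{Stability}

Define
\begin{equation}\label{lambda}
\lambda[f]=\inf_R\frac{\int rfR'^2\,dr}{\int rR^2\,dr},\qquad \nu_c=\sqrt{1-\lambda[f]},
\end{equation}
where $R$ runs over nonzero real Lipschitz functions with compact support in
$(r_h,\infty)$. The sharp Hardy inequality at large $r$ shows that $\lambda\le1$.
We write $x_+=\max(x,0)$.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(i)] A growing mode exists if and only if $\nu<\nu_c$, and then there is one with
$m=0$. If $\nu>\nu_c$, every quasinormal frequency has $\im\sigma<0$.
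\item[(ii)] For all non-extremal parameters,
\begin{equation}\label{bound}
\nu_c^2\le\frac{Q^2\,(9r_h-B)_+}{72\,r_h^3}.
\end{equation}
\item[(iii)] The bound becomes an equality as one approaches any extremal black hole
with $a=0$ or with $B=0$. All black holes with $B/r_h=b$ are free of growing modes if
and only if
\begin{equation}\label{sharp}
\mu^2\ge-\frac{9(1+b)}{2(9+4b)} .
\end{equation}
\item[(iv)] For each $0<b\le18/7$ there are an extremal rotating charged black hole and a
mass which satisfy both the AdS$_3$ and the AdS$_2$ BF bounds strictly, such that all
sufficiently close non-extremal black holes have a growing mode.
\end{itemize}
\end{theorem}

The threshold \eqref{sharp} is $-\frac12$ at $b=0$, which is the familiar AdS$_2$ bound
of the charged BTZ black hole. It equals the conformal value $-\frac34$ at
$b=\frac32$ and reaches $-1$ at $b=9$.

\subsection{Reduction to a Hardy inequality}

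We prove (i) with the energy of the horizon generator, as in Refs.~\cite{HR,HW}. Take a
quasinormal mode and put $k=\sigma-m\Omega_h$. Suppose that $\im\sigma>0$ or $k=0$.
Multiply \eqref{radial} by $\bar R/(rf)$ and integrate. The boundary terms vanish, and
we obtain
\begin{equation}\label{energy}
k^2\!\int\frac{r|R|^2}{f}\,dr+2km\!\int\frac{r(\Omega_h-\Omega)|R|^2}{f}\,dr
=\int\Big(rf|R'|^2+\mu^2r|R|^2-\frac{m^2N_{\Omega_h}}{rf}|R|^2\Big)dr ,
\end{equation}
where the left side is absent if $k=0$.

The inequality defined by \eqref{lambda} applies to $R$. Indeed, $R$ is bounded, so a
cutoff linear in $\ln(r-r_h)$ over a range $L$ costs $O(1/L)$, and a cutoff at $r\sim L$
costs $O(L^{-2\nu})$. By \eqref{signs}, the right side of \eqref{energy} is therefore at
least $(\nu^2-\nu_c^2)\int r|R|^2dr$. If $\nu\ge\nu_c$, then \eqref{energy} is a real
quadratic equation for $k$ with nonnegative discriminant, which excludes $\im\sigma>0$.
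If $\nu>\nu_c$, it also excludes $k=0$. For real $k\ne0$, the conserved flux
$\im(rfR'\bar R)$ is nonzero at the horizon and zero at infinity, which is impossible.

Conversely, let $\nu<\nu_c$ and $m=0$. With $y=\int_r^\infty dr/f$ and $u=\sqrt r\,R$,
the equation becomes
\[
-u_{yy}+Vu=\sigma^2u,\qquad V=f\Big(\mu^2+\frac{f'}{2r}-\frac{f}{4r^2}\Big).
\]
Here $V=(\nu^2-\frac14)y^{-2}+O(|\ln y|)$ as $y\to0$, and $V$ decays exponentially as
$y\to\infty$. The quadratic form is closed and bounded below on $H_0^1(0,\infty)$, and
the essential spectrum is $[0,\infty)$. The form equals
$\int(rfR'^2+\mu^2rR^2)\,dr$, so it takes negative values. Hence there is an
eigenvalue $\sigma^2=-s^2$ with $s>0$. Its eigenfunction behaves as $y^{1/2+\nu}$ and as
$e^{-sy}$ at the two ends, so it is a mode with $\sigma=is$. This proves (i).

The number $\lambda$ is unchanged by the rescaling $r_h=1$, which we use from now on in
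the proof. It is increasing, homogeneous and superadditive in $f$, so \eqref{convex} reduces the
problem to the three basic black holes. For any locally Lipschitz $X$,
\[
0\le\int\frac{(rfR'+XR)^2}{rf}\,dr=\int\Big[rfR'^2+\Big(\frac{X^2}{rf}-X'\Big)R^2\Big]dr .
\]
Therefore
\begin{equation}\label{X}
rf\,(X'-r)\ge X^2\quad\Longrightarrow\quad\lambda[f]\ge1 .
\end{equation}
The choice $X=r^2-1$ shows that $r^2f\ge(r^2-1)^2$ is sufficient.

\subsection{Uncharged black hole}

Since $f_s\ge r^2-1$, both $f_s$ and $f_r$ satisfy $r^2f\ge(r^2-1)^2$. So
$\lambda[f_s]=\lambda[f_r]=1$.

\subsection{Non-rotating black hole}

We show that
\begin{equation}\label{static}
\lambda[F_\epsilon]\ge\min\Big(1,\frac{4+5\epsilon}{8}\Big).
\end{equation}
The function $F_\epsilon$ is affine in $\epsilon$. It is also increasing in $\epsilon$,
because $r\partial_\epsilon F_\epsilon=r-1+(2r-3)\ln r\ge r-1-\ln r\ge0$. So it is enough
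to prove $\lambda[F_0]\ge\frac12$ and $\lambda[F_{4/5}]\ge1$.

For the first, put $x=r^2-1$. Then $F_0=\int_0^xt(1+t)^{-1}dt\ge x^2/(2r^2)$, as required.

For the second, the pointwise condition fails at large $r$, so we modify $X$ there. Write
\begin{equation}\label{D}
D=r^2F_{4/5}-(r^2-1)^2=\frac25\,r(r+6)\,G,\qquad
G=\frac{(r-1)(9r+5)}{2r(r+6)}-\ln r .
\end{equation}
We have $G(1)=0$ and
\begin{equation}
G'=\frac{(r-1)^2(15-r)}{r^2(r+6)^2}.
\end{equation}
Choose $X=r^2-1-c\,(r-15)_+$ with $c=1/120$. On $[1,15]$ we have $D\ge0$, which is the
condition in \eqref{X}.

Now let $r=15+u$ with $u\ge0$. Then $G(15)=\frac{28}{9}-\ln15>\frac13$ and
$G'\ge-u/(u+21)^2\ge-\frac1{84}$. Using $1\le1+6/r\le\frac75$, we get
$D/r^2\ge\frac2{15}-\frac u{150}$. Since $F_{4/5}\le r^2$,
\begin{align*}
\frac{rF_{4/5}(X'-r)-X^2}{r^2}
&=\frac{D-crF_{4/5}+2cu(r^2-1)-c^2u^2}{r^2}\\
&\ge\Big(\frac2{15}-15c-c^2\Big)+\Big(\frac{223}{225}\,c-\frac1{150}\Big)u>0 .
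\end{align*}
This proves \eqref{static}.

\subsection{General case}

Combining these estimates with \eqref{convex}, we find
\begin{equation}\label{low}
1-\lambda[f]\le q_h\,\frac{(4-5\epsilon)_+}{8}=q_h\,\frac{(9-b)_+}{2(9+4b)} .
\end{equation}
Inserting $q_h$ from \eqref{key} gives (ii). Since $q_h<1$, condition \eqref{sharp} is
sufficient for the absence of growing modes.

The definition \eqref{lambda} also makes sense on the extremal edge. There
$rf\sim\frac12f''(1)(r-1)^2$. The constant in $\int x^2R'^2dx\ge\frac14\int R^2dx$ is
sharp for functions supported arbitrarily close to $x=0$, so
$\lambda\le\min(1,f''(1)/8)$. By \eqref{fpp}, this agrees with \eqref{low} when $a=0$ or
$B=0$. Moreover, $\lambda$ is an infimum of continuous functions of the parameters, so it
is upper semicontinuous. Thus \eqref{low} becomes an equality in these extremal limits.
If \eqref{sharp} fails, the nearly extremal static black holes have $\nu<\nu_c$. This
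proves (iii).

\subsection{Near horizon criterion}

To prove (iv), let $\vartheta=5\epsilon/4$, so that $0<\vartheta\le\frac23$ and
$F_\epsilon=(1-\vartheta)F_0+\vartheta F_{4/5}$. Choose the extremal black hole with
$f''(1)=8$. By \eqref{fpp} this means
\begin{equation}\label{balance}
\Omega_h^2\Big(\delta+\frac{\delta^2}{4}\Big)=q_h\,\frac{1-\vartheta}{2}.
\end{equation}
Define
\[
K[f]=\frac{r^2f}{(r^2-1)^2}-1,\qquad t_1=\frac1{r(r+1)}\le\frac12,\qquad
t_2=\frac{r-1}{(r+1)^3}.
\]
For $r>1$ we have $\ln r>2(r-1)/(r+1)$. Inserting this in $F_0$ and in \eqref{D} gives
\[
K[F_0]<-\frac{3r+1}{(r+1)^3}\le-t_1-2t_2,\qquad K[F_{4/5}]<t_2 .
\]
Also $K[f_r]=2\delta t_1+\delta^2t_1^2\le2t_1(\delta+\delta^2/4)$. By \eqref{balance} the
terms in $t_1$ cancel in the combination \eqref{convex}, and
\[
K[f]<q_h(3\vartheta-2)\,t_2\le0\qquad(r>1).
\]

Put $\tau=\ln(r^2-1)$ and $R=e^{-\tau/2}u(\tau)$. Then
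\[
\int(rfR'^2-rR^2)\,dr=\frac12\int\big[4(1+K)u_\tau^2-4Kuu_\tau+Ku^2\big]d\tau .
\]
The function $K=K[f]$ decays exponentially as $\tau\to\pm\infty$. Take $u=\chi(\tau/L)$,
with $\chi$ a smooth bump function and $\chi(0)=1$. As $L\to\infty$ the right side tends
to $\frac12\int K\,d\tau<0$. Hence $\lambda<1$.

Now increase $\Omega_h^2$ slightly along the extremal edge. Then $f''(1)/8>1$, so every
$\mu^2>-1$ satisfies the AdS$_2$ bound strictly. By upper semicontinuity, $\lambda$ stays
below a constant $\lambda_0<1$ in a neighbourhood of this point. Any
$\mu^2\in(-1,-\lambda_0)$ then gives a growing mode by (i). This completes the proof of
Theorem~\ref{T2}.\qed

Instabilities above the AdS$_2$ bound are known in other holographic models, for example
with double trace boundary conditions \cite{ILM}. Here the field is neutral and minimally
coupled and has the standard boundary condition. By (iii), the effect needs $Q$, $a$ and
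$B$ together.

\subsection{Exact rotating charged solutions}\label{boost}

As for the charged BTZ black hole \cite{MTZ}, an exact rotating solution is obtained by
writing the static metric in coordinates $t'=(t-v\psi)/\sqrt{1-v^2}$ and
$\psi'=(\psi-vt)/\sqrt{1-v^2}$, with $|v|<1$ and $\psi$ periodic. The radial equation is
the static one with
\[
\sigma'=\frac{\sigma-vm}{\sqrt{1-v^2}},\qquad m'=m\sqrt{1-v^2}-v\sigma' .
\]
In the identity \eqref{energy}, the coefficient of $\sigma'^2$ becomes
$\int(r/f-v^2/r)|R|^2dr$. It is positive because $f<r^2$ by \eqref{signs}. The right side
becomes $\int(rf|R'|^2+\mu^2r|R|^2+m^2(1-v^2)|R|^2/r)\,dr$. For $m=0$, the eigenvalue
problem only acquires the weight $1-v^2f/r^2$, which lies in $[1-v^2,1]$. So the proof of
(i) is unchanged, with the $\nu_c$ of the static solution. The bounds \eqref{bound} and
\eqref{sharp} hold for this exact family at every $v$, in terms of the parameters of the
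static solution.

\section{Large angular momentum}

We take $m\to+\infty$ with the black hole and $\nu$ fixed, and look near $\sigma=m$. The
other cases follow from the symmetries $(\sigma,m,a)\to(-\bar\sigma,m,-a)$ and
$(\sigma,m,a)\to(-\bar\sigma,-m,a)$. Let $\kappa$ be the largest positive solution of
\begin{equation}\label{kappa}
\kappa^2=M-6a+\frac{Q^2}{4}\ln(m\kappa).
\end{equation}
For $Q=0$, $M-6a$ is positive by \eqref{signs}. With $L_n^\nu$ the Laguerre polynomials,
define
\begin{equation}
\zeta_n=2n+1+\nu,\qquad
\langle Y\rangle_n=\frac{n!}{\Gamma(n+1+\nu)}\int_0^\infty Y(w)\,w^\nu e^{-w}L_n^\nu(w)^2\,dw .
\end{equation}

\begin{theorem}\label{T3}
Fix $Z>0$ different from all $\zeta_n$. For all large $m$, the disc $|\sigma-m|<Z\kappa$
contains one quasinormal frequency $\sigma_n$ for each $n\ge0$ with $\zeta_n<Z$, and no
other. For $Q=0$,
\begin{equation}\label{Q0}
\sigma_n=m-i\kappa\zeta_n+\frac B3\,e^{-i\pi/4}\sqrt{\frac\kappa m}\,
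\langle w^{3/2}\rangle_n+O(m^{-1}).
\end{equation}
For $Q\ne0$,
\begin{equation}\label{Q1}
\sigma_n=m-i\kappa\zeta_n+\frac{iQ^2}{8\kappa}
\Big[\zeta_n\Big(\frac{\Gamma'(n+1+\nu)}{\Gamma(n+1+\nu)}+\frac{i\pi}{2}\Big)+2n+1\Big]
+O(\kappa^{-3}).
\end{equation}
In particular, $\im\sigma_n\sim-\frac12\zeta_n|Q|\sqrt{\ln m}$ when $Q\neq0$.
\end{theorem}

The proof combines a Liouville transformation with complex scaling, which was used for
black hole resonances in Ref.~\cite{SZ}.

\subsection{Whittaker form}

By \eqref{signs}, we can define a positive function $g$ and a coordinate
$\xi\in(0,\infty)$ by
\begin{equation}\label{g}
g^2=N_1=h\Big(M-6a+\frac{Q^2}{2}\ln r\Big)-\frac{Q^2B}{18r},\qquad
\xi=\int_r^\infty\frac{g\,dr}{rf}.
\end{equation}
With $\sigma=m+s$ and $v=\sqrt g\,R$, equation \eqref{radial} becomes
\begin{equation}\label{Liou}
v_{\xi\xi}+\big[m^2+2msU_1+s^2U_2-U_3\big]v=0,
\end{equation}
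where
\[
U_2=\frac{r^2}{g^2},\qquad U_1=(1-\Omega)U_2,\qquad
U_3=\frac{\mu^2r^2f}{g^2}+\frac{(\sqrt g)_{\xi\xi}}{\sqrt g}.
\]

These functions continue to a sector. Near the horizon, $r-r_h$ is a holomorphic function
of $e^{-\beta\xi}$ with a simple zero, where $\beta=4\pi T/(1-\Omega_h)$. At large $|r|$
with $|\arg r|<\pi/2$, we have $d\ln\xi/d\ln r=-2+o(1)$. So the map can be inverted for
small $|\xi|$ with $|\arg\xi|<\pi/2$. On the remaining compact interval everything is real
analytic. Hence there is $\theta\in(0,\pi/4)$, independent of $m$, such that the $U_i$
are holomorphic in $|\arg\xi|<2\theta$. On the ray $\arg\xi=\theta$,
\begin{equation}\label{Ubound}
|U_1|+|U_2|\le C(1+|\xi|^{-1}),\qquad |U_3|\le C|\xi|^{-2}.
\end{equation}
At large $\xi$ this follows from the dependence on $e^{-\beta\xi}$. At small $\xi$ it
follows from the expansions \eqref{exp0} and \eqref{exp1} below.

Put $s=-i\kappa\zeta$ with $\zeta$ bounded, and $w=-2im\xi$. The ray becomes
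$w=xe^{-i\varphi}$ with $x>0$ and $\varphi=\frac\pi2-\theta$. The equation is
$(\mathcal L+E)v=0$, where
\begin{align}
\mathcal L&=-\partial_w^2+\frac14-\frac{\zeta}{2w}+\frac{\mu^2}{4w^2},\\
E&=-\frac{\zeta}{2w}\,(2\kappa\xi U_1-1)+\frac{4\xi^2U_3-\mu^2}{4w^2}
-\frac{\kappa^2\zeta^2U_2}{4m^2}.\label{E}
\end{align}

The quasinormal modes are exactly the solutions in $H=H^1_0(0,\infty)$ on this ray. At
small $\xi$, the solutions $R_\mp$ give $v\sim\xi^{(1\pm\nu)/2}$ up to a power of a
logarithm, and Hardy's inequality selects $R_-$. At large $\xi$, the ingoing solution
behaves as $\exp[i(m+s/(1-\Omega_h))\xi]$. Since $s=o(m)$, it decays on the ray, while the
other solution grows.

\begin{lemma}\label{L2}
Suppose that $|E|\le C\eta\,(1+|w|^{-2})$ for $|\zeta|\le Z+1$, where $\eta\to0$ as
$m\to\infty$. Then, for large $m$, $\mathcal L+E$ has a kernel in $H$ at exactly one point
near each $\zeta_n<Z$, and nowhere else in $|\zeta|\le Z$. This point is
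\begin{equation}\label{first}
\zeta=\zeta_n+\frac{2\int E\,v_n^2\,dw}{\int v_n^2\,dw/w}+O(\eta^2),\qquad
v_n=w^{(1+\nu)/2}e^{-w/2}L_n^\nu(w),
\end{equation}
where the integrals are along the ray and $E$ is evaluated at $\zeta_n$.
\end{lemma}

\begin{proof}
At $\zeta=0$, the real part of the quadratic form of $e^{-i\varphi}\mathcal L$ is
\[
\cos\varphi\int\Big(|v_x|^2+\frac{\mu^2}{4x^2}|v|^2+\frac14|v|^2\Big)dx .
\]
It is coercive on $H$ by Hardy's inequality, since $\mu^2>-1$. Multiplication by $1/w$ is
compact from $H$ to $H^*$. So $\mathcal L:H\to H^*$ is Fredholm of index zero for all
$\zeta$.

The only candidate for its kernel is the Whittaker function $M_{\zeta/2,\nu/2}(w)$. This
decays on the ray precisely when $\zeta=\zeta_n$, and it is then a multiple of $v_n$. The
perturbation $E:H\to H^*$ is holomorphic in $\zeta$ and has norm $O(\eta)$. Hence
$\mathcal L+E$ is invertible outside small fixed discs around the $\zeta_n$.

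Rotating the contour to the real axis shows that $\int v_n^2\,dw/w\ne0$. Split $H$ into
the span of $v_n$ and the subspace $\int vv_n\,dw/w=0$. The bilinear form of $\mathcal L$
is symmetric and block diagonal in this splitting. Its second block is invertible near
$\zeta_n$. Eliminating that block leaves the holomorphic scalar equation
\[
-\frac{\zeta-\zeta_n}{2}\int\frac{v_n^2}{w}\,dw+\int E\,v_n^2\,dw+O(\eta^2)=0 .
\]
By Rouch\'e's theorem it has one root, which is $\zeta_n+O(\eta)$. Replacing $\zeta$ by
$\zeta_n$ in $E$ costs $O(\eta^2)$.
\end{proof}

We take $\eta=m^{-1/2}$ for $Q=0$ and $\eta=Q^2/(4\kappa^2)$ for $Q\ne0$. By
\eqref{Ubound}, the last term of \eqref{E} is $O(\eta^2)(1+|w|^{-1})$, so it can be absorbed
in the error of \eqref{first}. Also by \eqref{Ubound}, $|E|\le C\kappa/\sqrt m\le C'\eta$
for $|w|\ge\sqrt m$, and this region contributes an exponentially small amount to
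\eqref{first}. It remains to study the first two terms of \eqref{E} for $|w|\le\sqrt m$,
where $\xi$ is small. Their leading parts will be elementary functions of $w$, for which
the contour in \eqref{first} can be rotated to the real axis.

\subsection{Uncharged black hole}

Here $g=\kappa\,(1+B/(3r)+O(r^{-2}))$ and $2r^2\xi=\kappa\,(1+2B/(9r)+O(r^{-2}))$. Therefore
\begin{equation}\label{exp0}
\begin{aligned}
2\kappa\xi U_{1,2}-1&=-\frac{4B}{9}\Big(\frac{2\xi}{\kappa}\Big)^{1/2}+O(\xi),\\
4\xi^2U_3-\mu^2&=-\frac{2B}{9}\Big(\nu^2-\frac14\Big)\Big(\frac{2\xi}{\kappa}\Big)^{1/2}+O(\xi).
\end{aligned}
\end{equation}
Since $2\xi=iw/m$, the hypothesis of Lemma~\ref{L2} holds, and
\[
\zeta-\zeta_n=\frac{4B}{9}\,\frac{e^{i\pi/4}}{\sqrt{m\kappa}}
\Big[\zeta_n\langle w^{1/2}\rangle_n-\frac14\Big(\nu^2-\frac14\Big)\langle w^{-1/2}\rangle_n\Big]
+O(m^{-1}).
\]
Write the Whittaker equation as $v_n''=Wv_n$, so that
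$(v_n^2)'''=4W(v_n^2)'+2W'v_n^2$. Multiplying by $w^{3/2}$ and integrating by parts shows
that the square bracket equals $\frac34\langle w^{3/2}\rangle_n$. This gives \eqref{Q0}.

\subsection{Charged black hole}

Put $\gamma=Q^2/(4g^2)$, which is of order $1/\ln r$. At large $r$ we have
$d\ln g/d\ln r=\gamma+O(1/r)$ and $d\gamma/d\ln r=O(\gamma^2)$. Integration by parts in
\eqref{g} gives $2r^2\xi/g=1+\gamma/2+O(\gamma^2)$. Then
$\xi\partial_\xi\ln\sqrt g=-\gamma/4+O(\gamma^2)$, and so
$4\xi^2(\sqrt g)_{\xi\xi}/\sqrt g=\gamma+O(\gamma^2)$. Therefore
\begin{equation}\label{exp1}
2g\xi U_{1,2}=1+\frac\gamma2+O(\gamma^2),\qquad 4\xi^2U_3=\mu^2+\nu^2\gamma+O(\gamma^2).
\end{equation}

For $|w|\le\sqrt m$ we have $|r|\ge cm^{1/4}$. Hence $\re(g^2/\kappa^2)\ge c'>0$ and
$\gamma=O(\eta)$. Inserting $\ln r^2=\ln(mg/(iw))+O(\gamma)$ in \eqref{g} and using
\eqref{kappa}, we find
\[
\frac{g^2}{\kappa^2}=1-\eta\ln(iw)+\eta\ln\frac g\kappa+O(\eta^2).
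\]
Let $\Lambda=1+|\ln|w||$. Since $|\ln(g/\kappa)|\le C|g^2/\kappa^2-1|$, this relation first
gives $g^2/\kappa^2-1=O(\eta\Lambda)$, and then
\[
\frac\kappa g=1+\frac\eta2\ln(iw)+O(\eta^2\Lambda^2),\qquad \gamma=\eta+O(\eta^2\Lambda).
\]
The first estimate and \eqref{exp1} give $2\kappa\xi U_1-1=O(\eta\Lambda)$ and
$4\xi^2U_3-\mu^2=O(\eta)$, so Lemma~\ref{L2} applies. The refined estimates give
\[
2\kappa\xi U_1-1=\frac\eta2\big(1+\ln(iw)\big)+O(\eta^2\Lambda^2),\qquad
4\xi^2U_3-\mu^2=\nu^2\eta+O(\eta^2\Lambda).
\]
The errors are integrable in \eqref{first} because $\nu>0$. Thus
\[
\zeta-\zeta_n=-\frac\eta2\Big[\zeta_n\Big(1+\frac{i\pi}2+\langle\ln w\rangle_n\Big)
-\nu^2\langle w^{-1}\rangle_n\Big]+O(\eta^2).
\]

Differentiate $\int_0^\infty w^\nu e^{-w}(L_n^\nu)^2dw=\Gamma(n+1+\nu)/n!$ with respect to
$\nu$. Since $\partial_\nu L_n^\nu$ has degree less than $n$, we get
$\langle\ln w\rangle_n=\Gamma'(n+1+\nu)/\Gamma(n+1+\nu)$. The identity
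$L_n^\nu=\sum_{j\le n}L_j^{\nu-1}$ gives $\langle w^{-1}\rangle_n=1/\nu$. This yields
\eqref{Q1} and completes the proof of Theorem~\ref{T3}.\qed

There are two checks. For $B=Q=0$, \eqref{Q0} is the exact BTZ spectrum \cite{BTZ}. For
$B=a=\mu=0$, $M=1$, $Q^2=0.4$ and $m=4$, the explicit terms of \eqref{Q1} give
$\sigma_0\approx3.85-2.05i$. The corresponding entry in Table II of Ref.~\cite{F}, at one
tenth of the extremal $Q^2$, is $3.83-2.05i$.

\section{Conclusion}

We solved the radial Klein-Gordon equation on the whole exterior of the rotating charged
hairy black hole and obtained an exact condition for its quasinormal frequencies.
Uncharged black holes have no growing mode for any mass above the BF bound, and the same
holds for charged ones with $B\ge9r_h$. For less hair, the optimal mass range is
\eqref{sharp}. The near horizon criterion gives the exact extremal threshold when $a=0$ or
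$B=0$, but it can fail otherwise.

These results also revise the picture in Ref.~\cite{P}. The radial solutions behave as
powers of $r$ at infinity in all cases, and there is no bound state of real frequency when
$\nu>\nu_c$. Rotation has a finite effect: for $Q=0$ the two branches of
Theorem~\ref{T3} have limiting damping rates $\zeta_n\sqrt{M\mp6a}$. A charge makes these
rates unbounded in $m$, in contrast with the long lived modes of higher dimensional
Schwarzschild-AdS black holes.

Our statements concern modes of a test field. We have not proved decay of general
solutions, and Theorem~\ref{T3} says nothing about frequencies outside its discs. Part (iv)
of Theorem~\ref{T2} concerns the metric \eqref{metric} with $aQ\ne0$, which solves the field
equations only approximately. It would be interesting to extend the analysis to a charged
field and to perturbations of the hair itself.

\begin{thebibliography}{99}
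\bibitem{XZ} W. Xu and L. Zhao, Phys. Rev. D 87 (2013) 124008, arXiv:1305.5446.
\bibitem{ZXZ} L. Zhao, W. Xu and B. Zhu, arXiv:1305.6001.
\bibitem{SPF} J. Sadeghi, B. Pourhassan and H. Farahani, arXiv:1310.7142.
\bibitem{Naji} J. Naji, Eur. Phys. J. C 74 (2014) 2697.
\bibitem{Zou} D.-C. Zou, Y. Liu, C.-Y. Zhang and B. Wang, arXiv:1411.6740.
\bibitem{P} B. Pourhassan, \emph{The Klein-Gordon equation of a rotating charged hairy
black hole in (2+1) dimensions}, arXiv:1506.08066.
\bibitem{BTZ} V. Cardoso and J. P. S. Lemos, Phys. Rev. D 63 (2001) 124015;
D. Birmingham, I. Sachs and S. N. Solodukhin, Phys. Rev. Lett. 88 (2002) 151301.
\bibitem{F} R. D. B. Fontana, \emph{Quasinormal modes of charged BTZ black holes},
arXiv:2305.05068.
\bibitem{HH} G. T. Horowitz and V. E. Hubeny, Phys. Rev. D 62 (2000) 024027.
\bibitem{BF} P. Breitenlohner and D. Z. Freedman, Annals Phys. 144 (1982) 249.
\bibitem{HHH} S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, arXiv:0810.1563.
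\bibitem{DMRS} O. J. C. Dias, R. Monteiro, H. S. Reall and J. E. Santos, arXiv:1007.3745.
\bibitem{Z} W. Zheng, \emph{Exponentially-growing mode instability on
Reissner-Nordstr\"om-anti-de-Sitter black holes}, arXiv:2410.04750.
\bibitem{FL} G. Festuccia and H. Liu, arXiv:0811.1033; O. Gannot, arXiv:1212.1907.
\bibitem{L} E. W. Leaver, Proc. Roy. Soc. Lond. A 402 (1985) 285.
\bibitem{FO} P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. 3 (1990) 216.
\bibitem{HR} S. W. Hawking and H. S. Reall, Phys. Rev. D 61 (2000) 024014.
\bibitem{HW} G. Holzegel and C. M. Warnick, J. Funct. Anal. 266 (2014) 2436.
\bibitem{ILM} N. Iqbal, H. Liu and M. Mezei, arXiv:1108.0425.
\bibitem{MTZ} C. Mart\'inez, C. Teitelboim and J. Zanelli, Phys. Rev. D 61 (2000) 104013.
\bibitem{SZ} A. S\'a Barreto and M. Zworski, Math. Res. Lett. 4 (1997) 103.
\end{thebibliography}

\end{document}
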